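# Exact correlations and one-parameter textures in the neutrino mass matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correlations between the absolute values of the elements of the Majorana neutrino mass matrix have so far been mapped numerically. We determine them exactly, for every pair of elements and both mass spectra, by eliminating the Majorana phases and the lightest mass. The result is a triangle condition, or equivalently a complete family of quadratic inequalities. For the five stringent correlations found by Grimus and Ludl, we prove bounds that hold throughout the present $3\sigma$ ranges and are within 10% of optimal. We also give a CP-violating texture whose only parameter is the overall mass scale. It places all six oscillation parameters inside the $1\sigma$ ranges of two global fits of December 2026.

## 1. Exact correlations of the elements of the neutrino mass matrix

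Let the neutrinos be Majorana particles and the charged-lepton mass matrix be diagonal. Then $\mathcal M\equiv\mathcal M_\nu=U^*\,\mathrm{diag}(m_1,m_2,m_3)\,U^\dagger$, and

$$|\mathcal M_{\alpha\beta}|=\Big|\sum_k V_{\alpha k}V_{\beta k}\,z_k\Big|,\qquad z_k=m_k e^{2i\sigma_k}. \tag{1}$$

Here $V(\theta_{12},\theta_{23},\theta_{13},\delta)$ is the mixing matrix in the standard parameterization, and the $\sigma_k$ contain the Majorana phases. We write $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$, $P_{\alpha k}=|V_{\alpha k}|^2$ and $\Delta_{kl}=m_k^2-m_l^2$. For fixed oscillation parameters, varying the Majorana phases and the lightest mass $m_0$ means letting $z$ run through

$$Z=\{z\in\mathbb C^3:\ |z_2|^2-|z_1|^2=\Delta_{21},\ \ |z_3|^2-|z_1|^2=\Delta_{31}\}. \tag{2}$$

Following studies of the individual elements [4, 5], Grimus and Ludl [1, 2] obtained the 30 correlation plots (15 pairs, two spectra) by numerical minimization. Exact results are known for a single element [2], for two vanishing elements [6, 7], and for the masses and phases of one-zero textures [8]. Recent analyses [9–11] treat texture zeros or use scatter plots. To our knowledge, the allowed region of a pair of elements has not been determined analytically. We do this first for fixed oscillation parameters. An $n\sigma$ region is the union of the resulting regions.

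**The correlation triangle.** Choose two elements and write the corresponding sums in (1) as

$$A=\sum_k a_kz_k,\qquad B=\sum_k b_kz_k.$$

Throughout, $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. Define

$$n_j=a_kb_l-a_lb_k,\qquad N_j=|n_j|^2,\qquad D_j=(N_k-N_l)\Delta_{kl},$$

$$L_j(A,B)=|b_jA-a_jB|^2+D_j. \tag{3}$$

We assume $n\neq0$, since otherwise $A$ and $B$ are proportional. The coefficients in (3) depend only on the oscillation parameters.

Direct substitution gives $b_jA-a_jB=n_kz_l-n_lz_k$. For $z\in Z$, expanding the square then yields

$$L_j=N_k|z_k|^2+N_l|z_l|^2-2\,\mathrm{Re}(n_kn_l^*z_lz_k^*)=|n_k^*z_k-n_l^*z_l|^2. \tag{4}$$

Thus the $L_j$ are the squared sides of a possibly degenerate triangle with vertices $n_k^*z_k$. Three real numbers are the squared sides of such a triangle exactly if

$$h(L)\equiv\sum_jL_j(L_k+L_l-L_j)\ge0\quad\text{and}\quad L_1+L_2+L_3\ge0. \tag{5}$$

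This necessary condition turns out to be sufficient.

**Theorem.** *Suppose that $N_1,N_2,N_3$ are not all equal. For $x,y\ge0$ the following statements are equivalent.*

*(a) There is a $z\in Z$ with $|A|=x$ and $|B|=y$.*

*(b) The numbers $L_j(x,ye^{i\varphi})$ satisfy (5) for some real $\varphi$.*

*(c) For all real $\kappa_j$ with $\kappa_1+\kappa_2+\kappa_3\ge0$ and $\kappa_1\kappa_2+\kappa_2\kappa_3+\kappa_3\kappa_1\ge0$,*

$$x^2\sum_j\kappa_j|b_j|^2+y^2\sum_j\kappa_j|a_j|^2+2xy\,\Big|\sum_j\kappa_ja_jb_j^*\Big|\ \ge\ -\sum_j\kappa_jD_j. \tag{6}$$

*In particular, the allowed region is closed and convex in the variables $(x^2,y^2)$.*

The proof uses two published results. For Hermitian $d\times d$ matrices $Q_1,\dots,Q_p$, the set

$$\{(v^\dagger Q_1v,\dots,v^\dagger Q_pv):\ v\in\mathbb C^d,\ v^\dagger v=1\}$$

is convex if $p=2$ (Toeplitz and Hausdorff [12]). It is also convex if $p=3$ and $d\ge3$ (Au-Yeung and Poon [13]).

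*Proof.* We begin with the standard Gram-matrix form of (5). Put

$$\Gamma=\begin{pmatrix}L_2&\frac12(L_1+L_2-L_3)\\ \frac12(L_1+L_2-L_3)&L_1\end{pmatrix},\qquad S=\begin{pmatrix}\kappa_2+\kappa_3&-\kappa_3\\-\kappa_3&\kappa_1+\kappa_3\end{pmatrix}.$$

Since $h(L)=4\det\Gamma$, condition (5) says that $\Gamma$ is positive semidefinite. It therefore defines a closed convex cone $\mathcal T$. Written out, $\Gamma\ge0$ means

$$\sum_j\xi_k\xi_lL_j\le0\quad\text{for all }\xi\in\mathbb R^3\text{ with }\xi_1+\xi_2+\xi_3=0. \tag{7}$$

The conditions on $\kappa$ say that $S\ge0$, and $\kappa\cdot L=\mathrm{tr}(S\Gamma)$. Hence the admissible $\kappa$ form the dual cone of $\mathcal T$.

Equation (4) shows that (a) implies (b), because a common phase of $A$ and $B$ drops out. Statement (b) gives $\kappa\cdot L\ge0$, and bounding the interference term gives (c). We prove that (c) implies (a) in three steps.

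*Step 1: separation.* For complex $w$ with $|w|\le xy$, let

$$L_j[w]=|b_j|^2x^2+|a_j|^2y^2-2\,\mathrm{Re}(a_j^*b_jw)+D_j.$$

These triples form a compact convex set. If it missed $\mathcal T$, some admissible $\kappa$ would satisfy $\max_w\kappa\cdot L[w]<0$, which contradicts (6). So $L[w]\in\mathcal T$ for some $w$.

The matrix $\left(\begin{smallmatrix}x^2&w\\w^*&y^2\end{smallmatrix}\right)$ is positive semidefinite. Hence there are numbers $A_i,B_i$ $(i=1,2)$ with

$$\sum_i|A_i|^2=x^2,\qquad\sum_i|B_i|^2=y^2,\qquad\sum_iA_iB_i^*=w.$$

As $n\ne0$, we can choose $u^{(i)}\in\mathbb C^3$ with $\sum_ka_ku_k^{(i)}=A_i$ and $\sum_kb_ku_k^{(i)}=B_i$. Adding a multiple of $n$ to $u^{(i)}$ changes neither sum.

*Step 2: fitting the mass splittings.* For $t=(t_0,t_1,t_2)\in\mathbb C^3$ put $z^{(i)}=t_0u^{(i)}+t_in$. For real $\xi$ with $\sum_k\xi_k=0$, consider the Hermitian form

$$\begin{aligned}f_\xi(t)&=\sum_k\xi_k\Big(|z_k^{(1)}|^2+|z_k^{(2)}|^2-|t_0|^2\Delta_{k1}\Big)\\&=\eta\,|t_0|^2+\nu\,(|t_1|^2+|t_2|^2)+2\,\mathrm{Re}\sum_ig_it_0t_i^*,\end{aligned}$$

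where

$$\eta=\sum_k\xi_k\Big(\sum_i|u_k^{(i)}|^2-\Delta_{k1}\Big),\qquad\nu=\sum_k\xi_kN_k,\qquad g_i=\sum_k\xi_kn_k^*u_k^{(i)}.$$

This form can be definite only if $\eta\nu-|g_1|^2-|g_2|^2>0$. Lagrange's identity and $\sum_k\xi_k=0$ give

$$\nu\sum_k\xi_k|u_k^{(i)}|^2-|g_i|^2=\sum_j\xi_k\xi_l\,|b_jA_i-a_jB_i|^2,$$

$$-\nu\sum_k\xi_k\Delta_{k1}=\sum_j\xi_k\xi_lD_j. \tag{8}$$

Adding these, we obtain

$$\eta\nu-|g_1|^2-|g_2|^2=\sum_j\xi_k\xi_lL_j[w]\le0$$

by (7). So no $f_\xi$ is definite.

The $f_\xi$ are spanned by two forms, whose joint range on the unit sphere is compact and, by [12], convex. This range contains the origin, since a separating line would give a definite $f_\xi$. Thus all $f_\xi$ vanish at a common $t\neq0$. If $t_0$ were zero, then $\nu$ would vanish for all $\xi$ and the $N_k$ would be equal. We may therefore scale to $t_0=1$. With

$$\Phi(z)=\big(|A|^2,\ |B|^2,\ |z_2|^2-|z_1|^2,\ |z_3|^2-|z_1|^2\big),$$

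we have found

$$\Phi(z^{(1)})+\Phi(z^{(2)})=(x^2,y^2,\Delta_{21},\Delta_{31}). \tag{9}$$

*Step 3: reduction to one vector.* Choose $\xi$ with $\nu>0$. The form $\sum_k\xi_k|z_k|^2$ is then positive on the nonzero multiples of $n$, which are the only nonzero vectors with $A=B=0$. Adding a large multiple of $|A|^2+|B|^2$ gives a positive definite combination of the components of $\Phi$.

Use this combination as the scalar product on $\mathbb C^3$ and as one coordinate of $\mathbb R^4$. Then $\Phi(\mathbb C^3)$ is the cone over the joint range of three Hermitian $3\times3$ matrices, and it is convex by [13]. A convex cone is closed under addition, so the left side of (9) equals $\Phi(z)$ for a single $z$. This proves (a).

Finally, $xy$ is a concave function of $(x^2,y^2)$, so each inequality (6) defines a closed convex set in these variables. ∎

The method of [2] relies on the allowed areas having no holes, which was inferred there from scatter plots. The theorem proves this for fixed oscillation parameters and unrestricted $m_0$.

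The excluded case $N_1=N_2=N_3$ does occur. For any two off-diagonal elements $\mathcal M_{\alpha\beta}$ and $\mathcal M_{\alpha\gamma}$, unitarity gives $N_j=P_{\alpha1}P_{\alpha2}P_{\alpha3}$. In this case take any $u\in\mathbb C^3$ that yields a given $(A,B)$, and put $z=u+tn$. The conditions (2) become two real linear equations for $t\in\mathbb C$. They are solvable whenever the three points $u_k/n_k$ are not collinear, which is true for a dense set of $(A,B)$. The allowed region is then dense in the whole quadrant, and a correlation can come only from a bound on $m_0$.

**Bounds on the mass scale.** Such a bound can also be imposed exactly, whether or not the $N_k$ are equal.

**Proposition.** *Let all $N_k$ be nonzero. The complex values $(A,B)$ occur with the masses $m_1,m_2,m_3$ if and only if the real symmetric matrix*

$$G_{kk}=N_km_k^2,\qquad G_{kl}=\tfrac12\big(N_km_k^2+N_lm_l^2-L_j\big) \tag{10}$$

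*is positive semidefinite and singular.*

*Proof.* If the values occur, (4) shows that $G$ is the Gram matrix of the three plane vectors $n_k^*z_k$.

Conversely, let $G$ be the Gram matrix of $\zeta_1,\zeta_2,\zeta_3\in\mathbb C$, and put $z_k=\zeta_k/n_k^*$. Then $|z_k|=m_k$, and (4) gives $|n_kz_l-n_lz_k|=|b_jA-a_jB|$. So the triangle with vertices $z_k/n_k=\zeta_k/N_k$ is congruent to the one with vertices $u_k/n_k$, where $u$ is any vector yielding $(A,B)$. After conjugating all $\zeta_k$ if necessary, the congruence is a rotation followed by a translation. Hence $z=e^{i\chi}u+tn$, and $e^{-i\chi}z$ yields $(A,B)$. ∎

The coefficient of $m_0^2$ in $G$ is the matrix $(N_k+N_l)/2$, which has rank at most two. Thus $\det G=0$ is at most quadratic in $m_0^2$. A point $(x,y)$ is compatible with a bound on $m_0$ exactly if, for some $\varphi$, this equation has a solution that obeys the bound and gives $G\ge0$. Convexity can fail under such a bound. For $m_0=0$, for instance, only one phase remains, and $(x^2,y^2)$ generically traces out an ellipse.

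**Texture zeros.** For $x=0$ the phase $\varphi$ drops out. Equation (8) gives $h(D)=-R^2$ with $R=\sum_jN_j\Delta_{kl}$. Under the hypothesis of the theorem, the exact range of any other element in a one-zero texture is therefore

$$h_a\,y^4+2g\,y^2\ge R^2,\qquad y^2\sum_j|a_j|^2+\sum_jD_j\ge0, \tag{11}$$

where

$$h_a=h(|a_1|^2,|a_2|^2,|a_3|^2),\qquad g=\sum_jD_j\big(|a_k|^2+|a_l|^2-|a_j|^2\big).$$

Setting also $y=0$ gives $R=0$ and $\sum_jD_j\ge0$. This is the known two-zero condition that the $m_k^2$ can be chosen proportional to the $N_k$ [7].

**The stringent correlations at $3\sigma$.** We now let the oscillation parameters vary, with masses measured in meV. The box

$$0.287\le s_{12}^2\le0.322,\qquad0.0204\le s_{13}^2\le0.0241,\qquad0.44\le s_{23}^2\le0.59,$$

$$72\le\Delta_{21}\le77,\qquad2460\le\max_k|\Delta_{3k}|\le2580,\qquad\delta\text{ arbitrary} \tag{12}$$

contains the $3\sigma$ ranges of NuFIT 7.0 [14] and of Capozzi et al. [15] for both spectra. For [14] we always use the variant "ATM-IC23".

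First take $x=|\mathcal M_{\alpha\alpha}|$ and $y=|\mathcal M_{\alpha\beta}|$, and let $\gamma$ be the third flavour. Unitarity gives $N_j=P_{\alpha k}P_{\alpha l}P_{\gamma j}$. The weights

$$\kappa=\Big(\frac1{P_{\alpha1}},\ \frac1{P_{\alpha2}},\ \frac{1-\omega}{P_{\alpha3}}\Big),\qquad0\le\omega\le\frac1{1-P_{\alpha3}},$$

are admissible. The necessity of (6) needs no hypothesis on the $N_j$, so we obtain

$$\begin{aligned}&x^2+y^2-\omega\big(|V_{\beta3}|x-|V_{\alpha3}|y\big)^2\\&\quad\ge(P_{\alpha3}-P_{\gamma3})\Delta_{31}+\big[P_{\alpha2}-P_{\gamma2}-\omega(P_{\alpha2}P_{\gamma1}-P_{\alpha1}P_{\gamma2})\big]\Delta_{21}.\end{aligned}\tag{13}$$

For a normal spectrum, take $(\alpha,\beta)=(\mu,\tau)$ or $(\tau,\mu)$ and $\omega=3/(2c_{13}^2)$. This value is allowed because $P_{\alpha3}\ge0.4$. The square bracket is at least $P_{\alpha2}(1-\frac32c_{12}^2)-P_{e2}\ge-0.37$. The right side of (13) therefore exceeds 968 for $\alpha=\mu$ and 896 for $\alpha=\tau$.

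For $\alpha=\mu$ the left side is $X^2-\frac12Y^2$, with $X=s_{23}x+c_{23}y$ and $Y=c_{23}x-s_{23}y$. For $\alpha=\tau$, exchange $s_{23}$ and $c_{23}$ here and in the identity

$$(x+y)^2-(3\sin2\theta_{23}-1)\big(X^2-\tfrac12Y^2\big)=\tfrac12\big[2(c_{23}-s_{23})X+(c_{23}+s_{23})Y\big]^2.$$

Since $3\sin2\theta_{23}-1\ge1.95$, it follows that

$$|\mathcal M_{\mu\mu}|+|\mathcal M_{\mu\tau}|\ge43.4,\qquad|\mathcal M_{\tau\tau}|+|\mathcal M_{\mu\tau}|\ge41.7. \tag{14}$$

For an inverted spectrum, take $\alpha=e$ and $\omega=0$. The right side of (13) is then $(P_{\gamma3}-P_{e3})|\Delta_{32}|+(P_{\gamma1}-P_{e1})\Delta_{21}\ge870$. Hence $|\mathcal M_{ee}|^2+|\mathcal M_{e\beta}|^2>29^2$ for $\beta=\mu,\tau$. These two correlations are not listed in [1], although they are implicit in the numerical minima of [3].

The other three stringent correlations of [1] involve $x=|\mathcal M_{ee}|$ and a normal spectrum. For these, a direct estimate is shorter than a choice of $\kappa$. As in [4], we separate the 1–2 rotation by defining

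$$p=c_{12}^2z_1+s_{12}^2z_2,\qquad r=s_{12}^2z_1+c_{12}^2z_2,\qquad q=\tfrac12(r-p)\tan2\theta_{12}.$$

Then $|r|^2=|p|^2+\Delta_{21}\cos2\theta_{12}$, and the sums in (1) are

$$\begin{aligned}ee:&\quad c_{13}^2p+s_{13}^2e^{-2i\delta}z_3,\\
\mu\mu:&\quad s_{23}^2\big(c_{13}^2z_3+s_{13}^2e^{2i\delta}p\big)+c_{23}^2r-s_{13}e^{i\delta}q\sin2\theta_{23},\\
\tau\tau:&\quad c_{23}^2\big(c_{13}^2z_3+s_{13}^2e^{2i\delta}p\big)+s_{23}^2r+s_{13}e^{i\delta}q\sin2\theta_{23},\\
\mu\tau:&\quad s_{23}c_{23}\big(c_{13}^2z_3+s_{13}^2e^{2i\delta}p-r\big)-s_{13}e^{i\delta}q\cos2\theta_{23}.\end{aligned}\tag{15}$$

In the box (12) we have $s_{13}\tan2\theta_{12}\le0.408$. The modulus $y$ of each of the last three sums therefore obeys $y\ge C_3m_3-C_r|r|-C_p|p|$, with the following constants.

| Element | $C_3$ | $C_r$ | $C_p$ |
|---|---|---|---|
| $\mu\mu$ | 0.429 | 0.764 | 0.219 |
| $\tau\tau$ | 0.400 | 0.794 | 0.219 |
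| $\mu\tau$ | 0.479 | 0.537 | 0.049 |

Write $m_3=49.59+\rho$ with $\rho\ge0$, and put $\varepsilon=1.025\,x+0.0247\,\rho$. The first line of (15) gives $|p|\le1.225+\varepsilon$. Since $\Delta_{21}\cos2\theta_{12}\le32.81$, we also have $|r|\le5.86+\varepsilon$. After substitution, $\rho$ has a positive coefficient and can be dropped. This leaves

$$\begin{aligned}1.01\,|\mathcal M_{ee}|+|\mathcal M_{\mu\mu}|&\ge16.5,\\1.04\,|\mathcal M_{ee}|+|\mathcal M_{\tau\tau}|&\ge14.9,\\0.61\,|\mathcal M_{ee}|+|\mathcal M_{\mu\tau}|&\ge20.5.\end{aligned}\tag{16}$$

To see how sharp these bounds are, take $s_{12}^2=0.287$, $s_{13}^2=0.0241$, $\Delta_{21}=77$, $\Delta_{31}=2460$ and $\delta=0$ or $\pi$. The equation $\mathcal M_{ee}=0$ then has the real solutions

$$z^{\rm I}\simeq(1.894,\,-8.977,\,49.63),\qquad z^{\rm II}\simeq(-6.012,\,10.637,\,49.96).$$

Inserting them in (15) brackets the minimum over (12) of the sum $F=x+y$ studied in [1, 3].

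| Pair (normal spectrum) | Lower bound on $F$ | $\min F$ is at most | Point $(z,\,s_{23}^2,\,\delta)$ | Numerical minimum in [3] (Forero et al. fit) |
|---|---|---|---|---|
| $ee,\ \mu\mu$ | 16.3 | 17.3 | I, 0.44, $\pi$ | 12.0 |
| $ee,\ \tau\tau$ | 14.3 | 15.7 | I, 0.59, $0$ | 9.9 |
| $ee,\ \mu\tau$ | 20.5 | 20.9 | II, 0.59, $\pi$ | 18.5 |
| $\mu\mu,\ \mu\tau$ | 43.4 | 44.2 | I, 0.44, $\pi$ | 36.4 |
| $\tau\tau,\ \mu\tau$ | 41.7 | 42.2 | I, 0.59, $0$ | 33.1 |

The increase over the last column reflects better data. The methodological gain is that the lower bounds are proved for all phases and all $m_0$, whereas a numerical search bounds a minimum only from above. Both points have $m_0<7$ meV, so the brackets survive any upper bound on $m_0$ above this value.

## 2. One-parameter textures of the neutrino mass matrix

The first hybrid texture of [1, 3] belongs to the family

$$\mathcal M=m\begin{pmatrix}0&0&a\\0&b&c\\a&c&d\end{pmatrix}, \tag{17}$$

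where $a,b,c,d$ now denote numbers and $a>0$. It has $c=2a$ and real $b=d$, which leaves two parameters. The second texture is its $\mu$–$\tau$ mirror image, with the same $\theta_{12}$ and $\theta_{13}$. We compare it with two matrices in which only the scale $m$ is free:

$$\mathcal M_{\rm C}=m\begin{pmatrix}0&0&3\\0&6-5i&5-4i\\3&5-4i&7-3i\end{pmatrix},\qquad\mathcal M_{\rm R}=m\begin{pmatrix}0&0&3\\0&8&6\\3&6&7\end{pmatrix}. \tag{18}$$

Real one-parameter textures with these zeros were proposed in [16] and tabulated in [17]. The example of [16], $(a,b,c,d)=(1,3,2,2)$, has $s_{13}^2\simeq0.018$ and is now excluded. Adding to it the case $(2,5,4,5)$ of [3] gives $\mathcal M_{\rm R}$. We have not compared $\mathcal M_{\rm R}$ with the tables of [17] and claim no priority for it. The CP-violating texture $\mathcal M_{\rm C}$ is, to our knowledge, new.

The predictions follow from $H=\mathcal M^\dagger\mathcal M/m^2$. Its eigenvalues $\lambda_k=m_k^2/m^2$ solve $\lambda^3-e_1\lambda^2+e_2\lambda-e_3=0$, with

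$$\begin{aligned}e_1&=2a^2+|b|^2+2|c|^2+|d|^2,\\e_2&=|bd-c^2|^2+2a^2(|b|^2+|c|^2)+a^4,\\e_3&=a^4|b|^2.\end{aligned}$$

This gives $(e_1,e_2,e_3)=(219,\,2410,\,4941)$ for $\mathcal M_{\rm C}$ and $(203,\,2281,\,5184)$ for $\mathcal M_{\rm R}$. The mixing angles and the Jarlskog invariant $J=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta$ are obtained from the standard formulas

$$P_{\alpha j}=\frac{(H^2)_{\alpha\alpha}-(\lambda_k+\lambda_l)H_{\alpha\alpha}+\lambda_k\lambda_l}{(\lambda_j-\lambda_k)(\lambda_j-\lambda_l)},$$

$$J=\frac{\mathrm{Im}(H_{e\mu}H_{\mu\tau}H_{\tau e})}{(\lambda_2-\lambda_1)(\lambda_3-\lambda_1)(\lambda_3-\lambda_2)}.$$

For $\mathcal M_{\rm C}$ the inputs are

$$H_{ee}=9,\quad(H^2)_{ee}=972,\quad H_{\mu\mu}=102,\quad(H^2)_{\mu\mu}=20378,$$

and the numerator of $J$ is $-5427$. Thus $J=-0.0219$, and $P_{\mu2}=0.415$ fixes $\cos\delta<0$. For the texture of [1, 3] we take $a=1$ and $b=2.52$, which reproduces the measured ratio $\Delta_{21}/\Delta_{31}$. All three spectra are normal.

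| | Texture of [1, 3] | $\mathcal M_{\rm R}$ | $\mathcal M_{\rm C}$ | $1\sigma$ range [14] | $1\sigma$ range [15] |
|---|---|---|---|---|---|
| Free parameters | 2 | 1 | 1 | | |
| $\lambda_1$ | 0.3147 | 3.1325 | 2.7087 | | |
| $\lambda_2$ | 0.9410 | 8.6549 | 8.7910 | | |
| $\lambda_3$ | 21.445 | 191.213 | 207.500 | | |
| $m$ / meV | 10.91 | 3.66 | 3.50 | | |
| $\Delta_{21}$ / meV² | 74.6 | 74.0 | 74.5 | 73.82–75.22 | 73.86–75.38 |
| $\Delta_{31}$ / meV² | 2515 | 2519 | 2509 | 2499–2529 | 2496–2523 |
| $s_{12}^2$ | 0.2921 | 0.3086 | 0.3027 | 0.2984–0.3093 | 0.2993–0.3104 |
| $10^2s_{13}^2$ | 2.398 | 2.234 | 2.193 | 2.183–2.292 | 2.162–2.273 |
| $s_{23}^2$ | 0.473 | 0.515 | 0.483 | 0.465–0.556 | 0.470–0.538 |
| $\delta$ | 180° | 180° | 221° | 169°–231° | 189°–242° |

The two-parameter textures are now in tension with the data. Their $s_{13}^2$ is at the edge of the $3\sigma$ range of [14] and outside that of [15], and their $s_{12}^2$ is about $2\sigma$ too low. With one parameter fewer, $\mathcal M_{\rm C}$ lies inside all the quoted $1\sigma$ ranges of both fits. No CP-conserving texture can do so, because of the range of $\delta$ in [15]. That range is the only one $\mathcal M_{\rm R}$ misses.

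This comparison uses one-dimensional ranges rather than a joint likelihood. The entries in (18) were also chosen to match the data, so the agreement is not by itself evidence for a symmetry. The texture $\mathcal M_{\rm C}$ is nevertheless easy to test. It predicts $\mathcal M_{ee}=0$, a first-octant $\theta_{23}$, $\delta\simeq221^\circ$ and $\sum_km_k\simeq67$ meV. The last value is slightly above the 95% limit of 64 meV obtained in the $\Lambda$CDM model in [18].

## References

[1] W. Grimus and P. O. Ludl, *Correlations and textures in the neutrino mass matrix*, arXiv:1309.7883.

[2] W. Grimus and P. O. Ludl, *Correlations of the elements of the neutrino mass matrix*, arXiv:1209.2601.

[3] W. Grimus and P. O. Ludl, *Two-parameter neutrino mass matrices with two texture zeros*, arXiv:1208.4515.

[4] M. Frigerio and A. Yu. Smirnov, Nucl. Phys. B 640 (2002) 233.

[5] A. Merle and W. Rodejohann, Phys. Rev. D 73 (2006) 073012.

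[6] P. H. Frampton, S. L. Glashow and D. Marfatia, Phys. Lett. B 536 (2002) 79.

[7] Z.-z. Xing, Phys. Lett. B 530 (2002) 159.

[8] E. I. Lashin and N. Chamoun, arXiv:1108.4010.

[9] H. Kitagawa, C. Miyao, S. Nishimura and H. Otsuka, arXiv:2607.08384.

[10] P. B. Denton, J. Gehrlein and H. Truelson, arXiv:2606.05291.

[11] M. Dey, P. Chakraborty, D. Das and S. Roy, arXiv:2603.16561.

[12] O. Toeplitz, Math. Z. 2 (1918) 187; F. Hausdorff, Math. Z. 3 (1919) 314.

[13] Y.-H. Au-Yeung and Y.-T. Poon, Southeast Asian Bull. Math. 3 (1979) 85; see also Y.-H. Au-Yeung and N.-K. Tsing, Proc. Amer. Math. Soc. 89 (1983) 215.

[14] I. Esteban, M. C. Gonzalez-Garcia, M. Maltoni, I. Martinez-Soler, J. P. Pinheiro and T. Schwetz, arXiv:2612.27390, Table 2.

[15] F. Capozzi, E. Lisi, F. Marcone and A. Marrone, arXiv:2612.34662, Table II.

[16] T. Araki, J. Heeck and J. Kubo, JHEP 07 (2012) 083, arXiv:1203.4951.

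[17] *One-parameter neutrino mass matrix and symmetry realization*, arXiv:1311.2347.

[18] W. Elbers et al. (DESI Collaboration), arXiv:2503.14744.
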